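\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\jb}[1]{\langle #1 \rangle}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
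\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Almost sure large torus limit with the optimal rate]{Almost sure large torus limit of the two-dimensional dispersive Anderson model with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Schr\"odinger equation on the plane with a white noise potential. Liu and Tzvetkov (2025) proved that, for powers $p\ge2$ and data in $H^2_\mu$ with $\mu>1$, the $L$-periodic solutions converge locally, in probability, to the solution on the plane. We prove that the convergence is almost sure as $L\to\infty$ along the continuum, and that it holds in the energy norm, for every $p>1$ and for $H^1$ data with no decay assumption. We also determine the rate. Under the hypotheses of Liu and Tzvetkov, the $H^s$ error on the whole period cell is almost surely at most $L^{-\min(\mu,2-s)+o(1)}$, and this exponent is optimal even on a fixed bounded set.
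\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dispersive Anderson model}

This paper concerns the dispersive Anderson model (DAM)
\begin{align}
i\dt u=\Delta u+\xi u-\lambda|u|^{p-1}u,\qquad x\in\R^2,
\label{DAM}
\end{align}
where $\xi$ is a real spatial white noise, and its approximation by the same equation on the torus $\T_L^2=(\R/L\Z)^2$.

On a fixed torus, \eqref{DAM} was solved by Debussche and Weber \cite{DW} by means of the exponential transform of Hairer and Labb\'e \cite{HL}. Higher powers were reached by Tzvetkov and Visciglia \cite{TV1,TV2}, and Strichartz estimates on compact surfaces were proved by Mouzard and Zachhuber \cite{MZ1}. On the plane the noise is unbounded. Global solutions for weighted $H^2$ data were constructed by Debussche and Martin \cite{DM} for $p<2$, and by Debussche, Liu, Tzvetkov, and Visciglia \cite{DLTV} for $p\ge 2$. More recently, Mouzard and Zachhuber \cite{MZ2} obtained unique global energy solutions for all defocusing powers, for data with polynomial decay.

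The two theories were connected by Liu and Tzvetkov \cite[Theorem~1.2]{LT}. Suppose that $p\ge2$, $\lambda\ge0$, and that the transformed datum lies in $H^2_\mu(\R^2)$ with $\mu>1$. They proved that the transformed periodic solutions converge to the one on the plane in $C([0,T];H^s(U))$, in probability, for all $s<2$ and all bounded open sets $U$. To our knowledge this is the only earlier result on the large torus limit of \eqref{DAM}. It does not state a rate, and almost sure convergence is left open in \cite[Remark~1.4]{LT}.

We prove almost sure convergence, with one exceptional set for all real periods. We do so in the energy space and for all $p>1$. We then find the exact exponent of the rate of convergence.

\subsection{Setup and the main results}

Throughout the paper we assume that
\begin{align}
p>1\ \text{ and }\ \lambda\ge0,\qquad\text{or}\qquad 1<p<3\ \text{ and }\ \lambda<0.
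\label{range}
\end{align}
The period $L$ ranges over $[20,\infty]$. We put $\T_\infty^2=\R^2$ and omit the subscript $L=\infty$. Let
\[
Q_L=[-\tfrac L2,\tfrac L2)^2,\qquad \Pi_Lf=\sum_{k\in\Z^2}f(\cdot+Lk),\qquad S_L=\mathbf 1_{Q_L}\Pi_L,\qquad S_\infty=\mathrm{Id}.
\]
Let $G$ be radial, smooth away from the origin, supported in $\{|x|\le\frac14\}$, and equal to $\frac1{2\pi}\log|x|$ near the origin. Then $\Delta G=\delta_0+\varphi$ with $\varphi\in C_c^\infty$. For a test function $f$, put
\[
k_f(z_1,z_2)=\int_{\R^2} f(x)\,\nb G(x-z_1)\cdot\nb G(x-z_2)\,dx .
\]
Let $I_1,I_2$ be the Wiener--It\^o integrals with respect to $\xi$. As in \cite{LT}, we define
\begin{align}
\jb{\xi_L,f}=I_1(S_Lf),\qquad Y_L=G*\xi_L,\qquad
\jb{Z_L,f}=I_2\big((S_L\otimes S_L)k_f\big)-\jb{\varphi*\xi_L,f}.
\label{objects}
\end{align}
Thus $Z_L+\varphi*\xi_L$ is the Wick square of $\nb Y_L$. We always use the version of these objects that is continuous in $L$; see Lemma~\ref{LEM:noise}. The renormalized equation for $v_L=e^{Y_L}u_L$ is
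\begin{align}
i\dt v_L=\Delta v_L-2\nb Y_L\cdot\nb v_L+Z_Lv_L-F_L(v_L),\qquad F_L(v)=\lambda|e^{-Y_L}v|^{p-1}v .
\label{strong}
\end{align}
With $\rho_L=e^{-2Y_L}$, it takes the symmetric form
\begin{align}
i\rho_L\dt v_L=\nb\cdot(\rho_L\nb v_L)+\rho_LZ_Lv_L-\rho_LF_L(v_L),
\label{weak}
\end{align}
which makes sense at the level of $H^1$, as observed in \cite{MZ2}.

In Section~\ref{SEC:sto} we construct a random $1$-Lipschitz weight $W_L\ge1$ that measures the local size of the noise. The \emph{energy space} $\cX_L$ is defined by the norm
\[
\|f\|_{\cX_L}^2=\int_{\T_L^2}\big(|\nb f|^2+W_L^2|f|^2\big)\rho_L\,dx .
\]
For $L<\infty$ it equals $H^1(\T_L^2)$ as a set. Write $\|f\|_{H^\sigma_\mu}=\|\jb{x}^\mu f\|_{H^\sigma(\R^2)}$. By Proposition~\ref{PROP:W}, the space $\cX=\cX_\infty$ has two properties:
\begin{itemize}
\item almost surely, $H^1_\mu\subset\cX$ for all $\mu>0$;
\item each fixed $f\in H^1(\R^2)$ belongs to $\cX$ almost surely.
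\end{itemize}
An \emph{energy solution} is a function in $L^\infty_{\rm loc}(\R;\cX_L)$ that solves \eqref{weak} in the sense of distributions.

The following four theorems hold for every $\omega$ in a single event $\Omega_0$ of probability one, which does not depend on $L$, $p$, $\lambda$, or the data. We start with the Cauchy theory.

\begin{theorem}
\label{THM:GWP}
Let $L\in[20,\infty]$ and $\|v_{0,L}\|_{\cX_L}\le R$. There is a unique energy solution $v_L$ with datum $v_{0,L}$, and it belongs to $C(\R;\cX_L)$. For all $T>0$ and $q<\infty$,
\[
\|v_L\|_{C_T\cX_L}+\|e^{-Y_L}v_L\|_{L^q_TL^\infty}\le C(p,\lambda,q,R,T),
\]
where the constant depends neither on $L$ nor on $\omega$.
\end{theorem}

The series $\Pi_Lv_0$ need not converge for $v_0\in\cX$, so we also periodize by truncation. Fix $\chi\in C_c^\infty(B(0,\frac18);[0,1])$ with $\chi=1$ on $B(0,\frac1{16})$, and put
\[
\chi_L=\chi(\cdot/L),\qquad J_Lf=\Pi_L(\chi_Lf).
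\]
Below, $v$ is the solution on $\R^2$ with datum $v_0$, and $v_L$ is the solution on $\T_L^2$ with datum $v_{0,L}$. All limits in $L$ are taken along the real numbers.

\begin{theorem}
\label{THM:conv}
Let $v_0\in\cX$ and suppose that $\|v_{0,L}-J_Lv_0\|_{\cX_L}\to0$. Then, for all $T>0$,
\[
\lim_{L\to\infty}\|v_L-J_Lv\|_{C_T\cX_L}=0 .
\]
In particular, $v_L\to v$ in $C_TH^1(U)$ for every bounded open set $U$. The hypothesis holds for $v_{0,L}=J_Lv_0$. It also holds for $v_{0,L}=\Pi_Lv_0$ if $v_0\in H^1_\mu$ with $\mu>1$.
\end{theorem}

Our next result gives the rate.

\begin{theorem}
\label{THM:rate}
Let $1\le\sigma\le2$, $0\le s<\sigma$, and $T,\eps>0$. The following estimates hold for all $L\ge L_0(\omega)$, with constants that are independent of $L$ and uniform on bounded sets of data.

\smallskip\noindent
\textup{(i)} If $v_0\in H^\sigma(\R^2)\cap\cX$, $v_{0,L}=J_Lv_0$, and $U$ is bounded and open, then
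\[
\|v_L-v\|_{C_TH^s(U)}\le CL^{-(\sigma-s)+\eps}.
\]

\noindent
\textup{(ii)} Let $v_0\in H^\sigma_\mu$. Suppose that $\mu>0$ and $v_{0,L}=J_Lv_0$, or that $\mu>1$ and $v_{0,L}=\Pi_Lv_0$. If $\mu\ge(2-p)\sigma$, which is automatic for $p\ge2$, then
\[
\|v_L-v\|_{C_TH^s(Q_L)}\le CL^{-\min(\mu,\,\sigma-s)+\eps}.
\]
If $\mu<(2-p)\sigma$, the same bound holds with $\min\big(\mu,\frac{\mu(\sigma-s)}{(2-p)\sigma}\big)$ in place of $\min(\mu,\sigma-s)$.
\end{theorem}

The exponents $\sigma-s$ and $\min(\mu,\sigma-s)$ cannot be improved.

\begin{theorem}
\label{THM:sharp}
Let $1\le\sigma\le2$, $0\le s<\sigma$, $T>0$, and let $U$ be a nonempty bounded open set. Consider either of the following settings:
\begin{itemize}
\item[(a)] $\cY=H^\sigma(\R^2)\cap\cX$, $v_{0,L}=J_Lv_0$, and $\gamma=\sigma-s$;
\item[(b)] $\cY=H^\sigma_\mu$ with $\mu>1$ and $\mu\ge(2-p)\sigma$, $v_{0,L}=\Pi_Lv_0$, and $\gamma=\min(\mu,\sigma-s)$.
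\end{itemize}
Then, for every open ball $\mathcal B\subset\cY$,
\begin{align}
\sup_{v_0\in\mathcal B}\|v_L-v\|_{C_TH^s(U)}=L^{-\gamma+o(1)}\qquad\text{as }L\to\infty.
\label{exact}
\end{align}
Moreover, for every $v_0$ in a residual subset of $\cY$,
\[
\limsup_{L\to\infty}\frac{\log\|v_L-v\|_{C_TH^s(U)}}{\log L}=-\gamma .
\]
\end{theorem}

The hypotheses of \cite[Theorem~1.2]{LT} correspond to setting (b) with $\sigma=2$, $p\ge2$, and $\lambda\ge0$. Hence the exponent is determined in the whole range of that theorem. It reflects two sources of error. The part of the datum outside the period cell has size $L^{-\mu}$. A wave of frequency slightly above $L$ has time to travel around the torus, and its $H^s$ norm may be nearly $L^{-(\sigma-s)}$.

Let us describe the proofs. We propagate a weight together with the energy, as in \cite{DM,MZ2}, but our weight is adapted to the noise and does not force the data to decay. Uniform control of the nonlinearity comes from Strichartz estimates on frequency-dependent time intervals. This method is due to \cite{BGT,KT} and was applied to the DAM in \cite{MZ1,TV2,DLTV,LT,MZ2}. We compare solutions through a localized mass, as in \cite{Bour,LT}. Here we use that the coefficients of the two equations agree exactly away from the boundary of $Q_L$. For the rate, we trade space derivatives for time differences, an idea that goes back to Kato \cite{Kato} (see also \cite{Pecher}), and we iterate the localized estimate. For the lower bound, we show that the linear flow is close to the free flow for times $L^{-\eps}$. This step adapts to white noise the idea of Black, Drogin, and Hern\'andez \cite{BDH} of controlling a random propagator by a random matrix bound on the first term of its Dyson series.

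\begin{remark}
\label{RMK:same}
For $f\in H^s_{\rm loc}$ with $s>1$, we have $\nb\cdot(\rho_L\nb f)=\rho_L(\Delta f-2\nb Y_L\cdot\nb f)$. This follows by mollifying $Y_L$ and using \eqref{prod} below. The solutions of \eqref{strong} constructed in \cite{DLTV,LT} lie in $C_TH^s_\mu(\R^2)$ for some $\mu>0$, or in $C_TH^s(\T_L^2)$, with $s>1$. They are therefore energy solutions, and they coincide with ours.
\end{remark}

\begin{remark}
For decaying data on the plane, existence and uniqueness of energy solutions is due to \cite{MZ2}. The points added by Theorem~\ref{THM:GWP} are the absence of a decay assumption and the uniformity in $L$.
\end{remark}

\begin{remark}
We do not determine the factor $L^{o(1)}$ in \eqref{exact}. We also make no claim of optimality for Theorem~\ref{THM:rate}~(ii) when $p<2$ and $\mu<(2-p)\sigma$. In that case our exponent is limited by the smoothness of $|z|^{p-1}z$.
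\end{remark}

\subsection{Notations}

We write $C_TX=C([-T,T];X)$ and $L^q_TX=L^q([-T,T];X)$. For upper bounds we may assume $T\ge1$. The space $H^s(U)$ carries the restriction norm, and $H^s(Q_L)$ refers to the interior of $Q_L$. Functions on $\T_L^2$ are identified with periodic functions on $\R^2$.

Implicit constants never depend on $L$. We write $X\lea X'$ if $X\le C_\eps L^\eps X'$ for every $\eps>0$, where $C_\eps$ may depend on $\omega$. We write $X\approx X'$ if $X\lea X'\lea X$.

\subsection{Organization of the paper}

Section~\ref{SEC:tools} collects preliminary estimates. Section~\ref{SEC:sto} treats the noise and the weight. Theorems~\ref{THM:GWP} and~\ref{THM:conv} are proved in Section~\ref{SEC:energy}, Theorem~\ref{THM:rate} in Section~\ref{SEC:rate}, and Theorem~\ref{THM:sharp} in Section~\ref{SEC:sharp}.

\section{Basic tools and preliminary lemmas}
\label{SEC:tools}

\subsection{Function spaces}

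Let $P_N$, for dyadic $N\ge1$, be the Littlewood--Paley projectors, and let $\|f\|_{\cC^s}=\sup_NN^s\|P_Nf\|_{L^\infty}$. We use the following product estimates on $\R^2$ (see \cite[Section~2.8]{BCD}):
\begin{align}
\|gf\|_{H^s}\les\|g\|_{\cC^a}\|f\|_{H^s}\quad(|s|<a),\qquad
\|gf\|_{H^{-2\kappa}}\les\|g\|_{\cC^{-\kappa}}\|f\|_{H^{2\kappa}}\quad(\kappa>0).
\label{prod}
\end{align}
We also use the Strichartz estimate \cite[Theorem~2.3.3]{Caz}. For $2<q<\infty$, $\frac1q+\frac1r=\frac12$, and any interval $I$,
\begin{align}
\|z\|_{L^q_IL^r(\R^2)}\les\inf_{t\in I}\|z(t)\|_{L^2}+\|(i\dt-\Delta)z\|_{L^1_IL^2}.
\label{Str0}
\end{align}

Fix three nonnegative smooth cutoffs:
\begin{itemize}
\item $\phi\in C_c^\infty(B(0,1))$ with $\phi(0)>0$ and $\int\phi^2=1$;
\item $\psi\in C_c^\infty(B(0,3))$ with $\psi\le1$ and $\psi=1$ on $B(0,2)$;
\item $\Psi\in C_c^\infty(B(0,5))$ with $\Psi=1$ on $B(0,4)$.
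\end{itemize}
Their translates by $y$ are denoted by $\phi_y,\psi_y,\Psi_y$. Uniformly in $L\in[20,\infty]$,
\begin{align}
\|f\|_{H^s(\T_L^2)}^2\sim\int_{\T_L^2}\|\phi_yf\|_{H^s(\R^2)}^2\,dy,\qquad|s|\le2 .
\label{loc}
\end{align}
Indeed, the map $f\mapsto(\phi_yf)_y$ and its left inverse $(g_y)_y\mapsto\int\phi_yg_y\,dy$ are adjoint to each other. Both are bounded for $s=2$ by the Leibniz rule, hence for $|s|\le2$ by duality and interpolation.

By \eqref{loc}, the embedding $H^s(\T_L^2)\subset L^{2/(1-s)}(\T_L^2)$ for $0\le s<1$ and the bound $\|f\|_{H^s(Q_L)}\les\|f\|_{H^s(\T_L^2)}$ are uniform in $L$. Also, $\|\Pi_Lf\|_{H^s(\T_L^2)}\sim\|f\|_{H^s(\R^2)}$ when $f$ is supported in $B(0,L/3)$.

\begin{lemma}
\label{LEM:data}
Let $0\le\sigma\le2$ and $\mu>0$. Then $\|(1-\chi_L)f\|_{H^\sigma(\R^2)}\les L^{-\mu}\|f\|_{H^\sigma_\mu}$. If $\mu>1$, then also $\|\Pi_Lf-J_Lf\|_{H^\sigma(\T_L^2)}\les L^{-\mu}\|f\|_{H^\sigma_\mu}$.
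\end{lemma}

\begin{proof}
The function $m=(1-\chi_L)\jb{x}^{-\mu}$ and its derivatives are $O((L+|x|)^{-\mu})$. This gives the first bound. For $\mu>1$ we have $\sum_k(L+|x+Lk|)^{-2\mu}\les L^{-2\mu}$. By the Cauchy--Schwarz inequality in $k$, the map $g\mapsto\Pi_L(mg)$ has norm $O(L^{-\mu})$ from $H^\sigma(\R^2)$ to $H^\sigma(\T_L^2)$ for $\sigma=0,2$. Interpolation completes the proof.
\end{proof}

\subsection{Two estimates for matrices}

The results of this subsection are used only in Section~\ref{SEC:sharp}. Here $\|\cdot\|$ is the operator norm. The first result is \cite[Theorem~4.1]{Tropp}.

\begin{lemma}
\label{LEM:Tropp}
Let $X=\sum_jg_jX_j$ be a finite sum, where the $X_j$ are Hermitian $d\times d$ matrices and the $g_j$ are independent standard real Gaussians. Then
\[
\mathbb P(\|X\|\ge\tau)\le2d\exp\big(-\tau^2/(2\|\E X^2\|)\big).
\]
\end{lemma}

The second is a deterministic form of the mechanism in \cite{BDH}.

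\begin{lemma}
\label{LEM:dyadic}
Let $V$ be a continuous function on $[0,1]$ with values in Hermitian matrices. Suppose that $\|V(t)\|\le D$, and that $\|\int_IV\|\le\Gamma|I|^{1/2}$ for all dyadic intervals $I$, where $D\ge2$ and $\Gamma\ge1$. Then the solution of $i\dt\sU=V\sU$, $\sU(0)=1$, satisfies $\|\sU(t)-1\|\les\Gamma t^{1/2}\log D$.
\end{lemma}

\begin{proof}
Let $\sU_I$ be the unitary propagator across $I$, and put
\[
R_I=\sU_I-1+i\int_IV,\qquad r_j=2^j\max_{|I|=2^{-j}}\|R_I\|,
\]
where $I$ is dyadic. Let $J$ be the least integer with $2^J\ge D^2$. Since $\|R_I\|\le D^2|I|^2$, we have $r_J\le1$. If $I',I''$ are the left and right halves of $I$, then $R_I=R_{I'}+R_{I''}+(\sU_{I''}-1)(\sU_{I'}-1)$. Therefore
\[
r_{j-1}\le r_j+\tfrac12\big(\Gamma+2^{-j/2}r_j\big)^2 .
\]
By downward induction, $r_j\le1+2\Gamma^2(J-j)\le3\Gamma^2J$ for all $j\le J$ with $2^{j/2}\ge3\Gamma J$. For these $j$ and $|I|=2^{-j}$, we get $\|\sU_I-1\|\le2\Gamma|I|^{1/2}$.

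If $2^{j/2}<3\Gamma J$, then $\|\sU_I-1\|\le2\le6\Gamma J|I|^{1/2}$. If $j>J$, then $\|\sU_I-1\|\le D|I|\le|I|^{1/2}$. To conclude, decompose $[0,t]$ into dyadic intervals of distinct lengths and sum.
\end{proof}

\section{Stochastic objects and the random weight}
\label{SEC:sto}

\subsection{Regularity with respect to the period}

Let $\fm\ge0$ be a smooth radial function of integral one, supported in $B(0,\frac14)$. For $0<\eta<\frac12$, put $\fm_\eta=\eta^{-2}\fm(\cdot/\eta)$ and
\[
\xi_{L,\eta}=\fm_\eta*\xi_L,\qquad Y_{L,\eta}=\fm_\eta*Y_L,\qquad Z_{L,\eta}=|\nb Y_{L,\eta}|^2-c_\eta-\varphi*\xi_{L,\eta},
\]
where $c_\eta=\|\fm_\eta*\nb G\|_{L^2}^2\les|\log\eta|$. We write $\Xi_L=(\xi_L,Y_L,Z_L)$, and similarly $\Xi_{L,\eta}$. We measure these triples in $\cZ_\kappa=\cC^{-1-\kappa}\times\cC^{1-\kappa}\times\cC^{-\kappa}$.

\begin{lemma}
\label{LEM:noise}
The family $(\Xi_L)_{L\ge20}$ has a version with the following properties. Almost surely, for all $L$, the triple $\Xi_L$ is $L$-periodic and
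\begin{align}
\Xi_L=\Xi\quad\text{in the interior of }Q_{L-1}.
\label{agree}
\end{align}
For each $0<\kappa<1$ there is $a>0$ such that, for all $q<\infty$,
\begin{align}
\|\Psi_j\Xi_L\|_{L^q(\Omega;\,C^a([n,n+1];\cZ_\kappa))}\les1,\qquad
\|\Psi_j(\Xi_L-\Xi_{L,\eta})\|_{L^q(\Omega;\,C([n,n+1];\cZ_\kappa))}\les\eta^a .
\label{moments}
\end{align}
These bounds are uniform in integers $n\ge20$ and in $j\in\Z^2$ with $|j|\le n$. Also, $\|\Psi_j\Xi\|_{L^q(\Omega;\cZ_\kappa)}\les1$ for all $j\in\Z^2$.
\end{lemma}

\begin{proof}
Let $\beta=\kappa/4$ and $L,L'\in[n,n+1]$. If $h$ is supported in $B(j,6)$, then
\begin{align}
\|S_Lh\|_{L^2}=\|h\|_{L^2},\qquad\|(S_L-S_{L'})h\|_{L^2}\les|L-L'|^{\beta/2}\|h\|_{H^\beta}.
\label{SL}
\end{align}
The identity holds because the translates of $h$ have disjoint supports. In the inequality, only translates with $|k|\les1$ contribute. For each of them, changing the translation costs $|L-L'|^\beta\|h\|_{H^\beta}$. Changing the indicator affects a part of the support of measure $O(|L-L'|)$, and there we use H\"older's inequality and $H^\beta\subset L^{2/(1-\beta)}$.

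Applying \eqref{SL} in one variable at a time gives the same bounds for $S_L\otimes S_L$ on functions supported in $B(j,6)^2$. Also, convolution with $\fm_\eta$ in each variable differs from the identity by $O(\eta^\beta)$ as a map from $H^\beta$ to $L^2$. By the product formula for Wiener--It\^o integrals, $\Xi_{L,\eta}$ is obtained from \eqref{objects} by applying this convolution to the kernels before $S_L$.

Since $|\widehat G(\zeta)|\les\jb\zeta^{-2}$, we have $\|G*f\|_{H^\beta}\les\|f\|_{H^{\beta-2}}$ and
\[
\|k_f\|_{H^\beta(\R^4)}^2\les\iint\frac{|\widehat f(\zeta)|^2\,d\zeta'd\zeta}{\jb{\zeta'}^{2-2\beta}\jb{\zeta-\zeta'}^{2-2\beta}}\les\|f\|_{H^{2\beta-1}}^2 .
\]
Let $\pi_N$ be the kernel of $P_N$, and take $f=\Psi_j\,\pi_N(x-\cdot)$. For each $s\in\R$ we have $\|\jb\cdot^2\pi_N\|_{H^s}\les N^{1+s}$, and hence $\|f\|_{H^s}\les N^{1+s}\jb{x-j}^{-2}$. The It\^o isometry and hypercontractivity now give
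\[
\big\|P_N(\Psi_jZ_L)(x)\big\|_{L^q(\Omega)}\les N^{2\beta}\jb{x-j}^{-2}.
\]
The same bound holds for $\xi_L$ with $N^{1+\beta}$, and for $Y_L$ with $N^{\beta-1}$, in place of $N^{2\beta}$. An increment in $L$ gains a factor $|L-L'|^{\beta/2}$, also for the mollified objects. The mollification error gains a factor $\eta^\beta$.

Integrate the $q$th power in $x$ and use the embedding $B^s_{q,q}\subset\cC^{s-2/q}$ with $2/q<\beta$. We obtain the bounds $1$, $|L-L'|^{\beta/2}$, and $\eta^\beta$, respectively, in $L^q(\Omega;\cZ_\kappa)$. Taking a geometric mean, the increment in $L$ of $\Psi_j(\Xi_L-\Xi_{L,\eta})$ is $O(\eta^{\beta/2}|L-L'|^{\beta/4})$. Kolmogorov's continuity criterion gives versions satisfying \eqref{moments}. The case $L=\infty$ needs only the first bound.

If $f$ is supported in the interior of $Q_{L-1}$, then $S_L$ acts as the identity on all the kernels above. Thus \eqref{agree} holds almost surely for each fixed $L$. The same is true of periodicity, of $Y_L=G*\xi_L$, and of the compatibility of the versions for different $j$. These identities hold simultaneously for rational $L$, hence for all $L$ by continuity. This defines $\Xi_L$ on a neighborhood of $\overline{Q_L}$, and we extend it periodically.
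\end{proof}

\subsection{Construction of the weight}

\begin{proposition}
\label{PROP:W}
There are random $1$-Lipschitz functions $W_L\ge1$ on $\T_L^2$, for $L\in[20,\infty]$, such that the following hold almost surely.

\smallskip\noindent
\textup{(i)} For all $\kappa,\eps>0$, with a deterministic constant independent of $L$ and $y$,
\begin{align}
e^{\|\psi_yY_L\|_{L^\infty}}+\|\psi_yY_L\|_{\cC^{1-\kappa}}+\|\psi_yZ_L\|_{\cC^{-\kappa}}\le C_{\kappa,\eps}W_L(y)^\eps .
\label{dom}
\end{align}

\noindent
\textup{(ii)} We have $W(x)\les_{\omega,\eps}\jb x^\eps$ for all $\eps>0$, and $\|W_L\|_{L^\infty}\lea1$ for $L<\infty$.

\smallskip\noindent
\textup{(iii)} There is $L_0(\omega)<\infty$ such that $W_L=W$ on $Q_{L/2}$ for all $L\ge L_0$.

\smallskip\noindent
Moreover, almost surely $H^1_\mu$ embeds in $\cX$ for all $\mu>0$, and $\E\|f\|_\cX^2\les\|f\|_{H^1}^2$ for each $f\in H^1(\R^2)$.
\end{proposition}

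\begin{proof}
For $m\ge2$, let $b_{m,L}(y)\ge1$ be the left side of \eqref{dom} with $\kappa=1/m$. It is nondecreasing in $m$. For $|j|\le n$, let $b_m^{n,j}$ be its supremum over $L\in[n,n+1]$ and $|y-j|\le1$. We allow $n=\infty$, meaning $L=\infty$. By Lemma~\ref{LEM:noise}, and by Fernique's theorem for the exponential term, each moment of $b_m^{n,j}$ is bounded uniformly in $n$ and $j$. Choose deterministic constants $a_m>0$ with
\[
a_m\sup_{n,j}\big\|(b_m^{n,j})^m\big\|_{L^m(\Omega)}\le2^{-m},
\]
and define
\[
K_L(y)=1+\sum_{m\ge2}a_mb_{m,L}(y)^m,\qquad W_L(x)=\sup_{y\in\R^2}\big(K_L(y)-|x-y|\big).
\]
Since $a_mb_{m,L}^m\le K_L\le W_L$ for every $m$, we have (i).

Each moment of $K^{n,j}=1+\sum_ma_m(b_m^{n,j})^m$ is bounded uniformly in $n$ and $j$. The Borel--Cantelli lemma and periodicity give $K(y)\les_{\omega,\eps}\jb y^\eps$ and $\|K_L\|_{L^\infty}\lea1$. Hence $W_L$ is finite and $1$-Lipschitz, and (ii) holds.

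By \eqref{agree}, $K_L=K$ on $Q_{L-8}$. If $x\in Q_{L/2}$ and $y\notin Q_{L-8}$, then $|x-y|\gtrsim L+|y|$. For large $L$, such $y$ contribute to neither supremum. This proves (iii).

The embedding of $H^1_\mu$ follows from (i) and (ii). Finally,
\[
\E W(x)^4\le\sum_j\E\big(K^{\infty,j}+1-|x-j|\big)_+^4\les\sum_j\jb{x-j}^{-3}\les1 .
\]
Since $\rho\les W^2$ by (i), we get $\sup_x\E[\rho(x)W(x)^2]<\infty$. This gives the last assertion.
\end{proof}

We let $\Omega_0$ be an event of probability one on which the almost sure assertions of Lemma~\ref{LEM:noise}, Proposition~\ref{PROP:W}, and Proposition~\ref{PROP:free} below all hold.

\section{Large torus limit in the energy space}
\label{SEC:energy}

In Subsections~\ref{SUB:energy}--\ref{SUB:GWP} we work on $M=\T_L^2$ with $L\in[20,\infty]$, and we drop the subscript $L$. The constants there depend on the noise only through \eqref{dom}, so they are independent of $L$ and $\omega$. Let $\cH=L^2(M,\rho\,dx)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Test functions are dense in $\cX$, by truncation and mollification.

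\subsection{Energy estimates}
\label{SUB:energy}

Put
\[
\fb(f,g)=\jb{Z,\rho f\bar g},\qquad\fa(f,g)=(\nb f,\nb g)-\fb(f,g).
\]

\begin{lemma}
\label{LEM:forms}
For $2\le r<\infty$ and $1-\frac2r<\theta\le1$, we have
\[
\|e^{-Y}f\|_{L^r(M)}\les\|f\|^{1-\theta}\|f\|_\cX^\theta,\qquad
|\fb(f,g)|^2\les\|f\|\,\|f\|_\cX\|g\|\,\|g\|_\cX .
\]
\end{lemma}

\begin{proof}
Let $n_0(y)$ and $n_1(y)$ be the $\cH$ and $\cX$ norms of $f$ with the integrals restricted to $B(y,1)$. On this ball $W\sim W(y)$, so $n_0\les W(y)^{-1}n_1$. For $0\le s<\theta\le1$, \eqref{dom} and interpolation give
\[
\|\phi_yf\|_{H^s}\les W(y)^\eps n_0^{1-s}n_1^s\les W(y)^{\eps-(\theta-s)}n_0^{1-\theta}n_1^\theta .
\]
For small $\eps$, H\"older's inequality in $y$ yields
\begin{align}
\int_MW(y)^{\eps}\|\phi_yf\|_{H^s}^2\,dy\les\|f\|^{2-2\theta}\|f\|_\cX^{2\theta}.
\label{interp}
\end{align}
By Minkowski's inequality, $\|e^{-Y}f\|_{L^r}^2\le\int_M\|\phi_ye^{-Y}f\|_{L^r}^2dy$. The first bound follows from \eqref{dom} and \eqref{interp} with $s=1-\frac2r$. Next, by \eqref{prod} and \eqref{dom},
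\[
|\fb(f,g)|\le\int_M\big|\jb{\psi_yZ,e^{-2\psi_yY}\phi_yf\,\overline{\phi_yg}}\big|\,dy\les\int_MW(y)^\eps\|\phi_yf\|_{H^{1/4}}\|\phi_yg\|_{H^{1/4}}\,dy .
\]
We conclude by \eqref{interp} with $\theta=\frac12$.
\end{proof}

Thus $\fa$ defines a bounded operator $A:\cX\to\cX'$ in the triple $\cX\subset\cH\subset\cX'$. Also $\|F(v)\|\les\|v\|_\cX^p$. Equation \eqref{weak} is the case $f=F(v)$ of
\begin{align}
\dt v=i(Av+f),\qquad v\in L^\infty_T\cX,\quad f\in L^\infty_T\cH .
\label{lin}
\end{align}
The energy is
\[
E(v)=\|\nb v\|^2+\cP(v),\qquad\cP(v)=-\fb(v,v)+\tfrac{2\lambda}{p+1}\|e^{-Y}v\|_{L^{p+1}}^{p+1}.
\]
By Lemma~\ref{LEM:forms}, there is $c>0$ such that
\begin{align}
|\cP(v)-\cP(\tilde v)|\les_R\|v-\tilde v\|^c\qquad\text{if }\|v\|_\cX,\|\tilde v\|_\cX\le R.
\label{Pcont}
\end{align}
The same lemma and Young's inequality give $\cP(v)\ge-\frac12\|v\|_\cX^2-C(\|v\|)$. When $\lambda<0$, we use here that \eqref{range} allows $(p+1)\theta<2$. Consequently,
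\begin{align}
\|\nb v\|^2\le2E(v)+\|Wv\|^2+2C(\|v\|).
\label{coer}
\end{align}

\begin{lemma}
\label{LEM:mass}
A solution of \eqref{lin} belongs to $C_T\cH$. For every real bounded Lipschitz function $\vartheta$,
\begin{align}
\frac d{dt}\|\vartheta v\|^2=-4\im(\nb\vartheta\cdot\nb v,\vartheta v)-2\im(\vartheta f,\vartheta v).
\label{mass}
\end{align}
\end{lemma}

\begin{proof}
We have $\vartheta v\in L^\infty_T\cX$ and $\dt(\vartheta v)\in L^\infty_T\cX'$. By the Lions--Magenes lemma, $\vartheta v\in C_T\cH$ and the derivative equals $-2\im[\fa(v,\vartheta^2v)+(f,\vartheta^2v)]$. The terms $\|\vartheta\nb v\|^2$ and $\fb(v,\vartheta^2v)$ are real, which gives \eqref{mass}.
\end{proof}

\subsection{Strichartz estimates and local stability}

\begin{proposition}
\label{PROP:Str}
Let $2<q<\infty$, $\delta=\frac1{8q}$, and $T\ge1$. Every solution of \eqref{lin} satisfies
\[
\|e^{-Y}v\|_{L^q_T\cC^\delta}\les\|v\|_{L^q_T\cX}+\|f\|_{L^q_T\cH}.
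\]
\end{proposition}

\begin{proof}
Fix $y\in M$ and a dyadic $N$. Write $W=W(y)$ and $w=\phi_yv$. Let $n(t,y)$ be the sum of the $\cX$ norm of $v(t)$ and the $\cH$ norm of $f(t)$, both restricted to $B(y,1)$. We approximate $\rho^{-1}$ at the frequency scale $N^2$ by setting
\[
\Theta=\exp\big(2P_{\le N^2}(\psi_yY)\big),\qquad h=\rho\Theta-1 .
\]
By \eqref{dom} with $\kappa=2\delta$, for every $\eps>0$,
\[
\|\Theta\|_{\cC^{1/2}}\les W^\eps,\qquad\|\nb\Theta\|_{L^\infty}\les W^\eps N^{4\delta},\qquad\|h\|_{L^\infty(B(y,2))}\les W^\eps N^{4\delta-2}.
\]
Equation \eqref{lin} reads $i\dt(\rho v)=\nb\cdot(\rho\nb v)+\rho Zv-\rho f$. Multiplying it by the smooth function $\phi_y\Theta$, we find
\begin{align*}
(i\dt-\Delta)(w+hw)={}&-\Delta(hw)+\nb\cdot(h\phi_y\nb v)-\nb\cdot(v\nb\phi_y)\\
&-\rho\nb(\phi_y\Theta)\cdot\nb v+\Theta\rho Zw-\Theta\rho\phi_yf .
\end{align*}
Let $z=P_N(w+hw)$. We bound $\Theta\rho Zw$ in $H^{-4\delta}$ by \eqref{prod}, and the other terms directly. This gives
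\[
\|z(t)\|_{L^2}\les W^\eps N^{-1}n(t,y),\qquad\|(i\dt-\Delta)z(t)\|_{L^2}\les W^\eps N^{4\delta}n(t,y).
\]

Split $[-T,T]$ into intervals $I$ of length comparable to $N^{-1}$. By \eqref{Str0} and H\"older's inequality in time,
\[
\|z\|_{L^q_IL^r}\les N^{\frac1q}\|z\|_{L^q_IL^2}+N^{\frac1q-1}\|(i\dt-\Delta)z\|_{L^q_IL^2}\les W^\eps N^{\frac1q-1+4\delta}\|n(\cdot,y)\|_{L^q_I}.
\]
Sum the $q$th powers over $I$ and apply Bernstein's inequality, which costs $N^{1-2/q}$. Since also $\|P_N(hw)\|_{L^\infty}\les W^\eps N^{4\delta-1}n$, we obtain
\[
\|P_Nw\|_{L^q_TL^\infty}\les W^\eps N^{-4\delta}\|n(\cdot,y)\|_{L^q_T}.
\]
On the other hand, $\|P_Nw\|_{L^\infty}\les N\|w\|_{L^2}\les NW^{\eps-1}n$. The geometric mean of these two bounds, with weights $1-\delta$ and $\delta$, gives
\[
\|P_Nw\|_{L^q_TL^\infty}\les W^{\eps-\delta}N^{-2\delta}\|n(\cdot,y)\|_{L^q_T}.
\]
We sum in $N$ and multiply by $e^{-\psi_yY}$. The factor $W^{-\delta}$ absorbs all powers $W^\eps$, so
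\[
\|\phi_ye^{-Y}v\|_{L^q_T\cC^\delta}\les\|n(\cdot,y)\|_{L^q_T}.
\]
Since $\phi$ is positive near the origin, $\|u\|_{\cC^\delta}^q\les\int_M\|\phi_yu\|_{\cC^\delta}^qdy$ for any $u$. Since $q>2$, we have $\int_Mn(t,y)^qdy\les(\|v(t)\|_\cX+\|f(t)\|)^q$. The proposition follows.
\end{proof}

\begin{lemma}
\label{LEM:stab}
Let $v,\tilde v$ be energy solutions whose energy space norms are at most $R$ on $[-T,T]$. Let $\vartheta$ be real, bounded, and Lipschitz. Suppose that one of the following holds:
\begin{itemize}
\item $v$, $\tilde v$, and $\vartheta$ are defined on the same $M$;
\item $v,\tilde v$ have periods $L<L'\le\infty$, and $\vartheta$ is a function on $\R^2$ supported in $B(0,L/3)$.
\end{itemize}
Then $w=v-\tilde v$ satisfies
\[
\|\vartheta w\|_{C_T\cH}\les_{R,T}\|\vartheta w(0)\|+\|\nb\vartheta\cdot\nb w\|_{L^1_T\cH}.
\]
\end{lemma}

\begin{proof}
In the second case, the coefficients of the two equations agree near the support of $\vartheta$, by \eqref{agree}. In both cases, therefore, the proof of \eqref{mass} applies to $w$ with $f=F(v)-F(\tilde v)$. We have
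\[
|f|\les\big(|e^{-Y}v|+|e^{-Y}\tilde v|\big)^{p-1}|w| .
\]
By Proposition~\ref{PROP:Str}, the coefficient of $|w|$ is bounded in $L^1_TL^\infty$ in terms of $R$ and $T$. Gronwall's inequality gives the result.
\end{proof}

\subsection{Global well-posedness}
\label{SUB:GWP}

\begin{proof}[Proof of Theorem~\ref{THM:GWP}]
Uniqueness follows from Lemma~\ref{LEM:stab} with $\vartheta=1$.

For existence, let $\mathcal V=H^1(M)$ if $L<\infty$, and let $\mathcal V=H^1_0(B(0,n))$ if $L=\infty$. This is a closed subspace of $\cX$ that embeds compactly in $\cH$, and $W$ is bounded on its domain. Take $v_0\in\mathcal V$. Galerkin approximations in $\mathcal V$, with data converging to $v_0$ in $\mathcal V$, conserve $\|\cdot\|$ and $E$. By \eqref{coer} they are global and bounded in $\mathcal V$. By compactness and \eqref{Pcont}, a subsequence converges to a solution $v\in L^\infty(\R;\mathcal V)$ of the equation in $\mathcal V'$, and $E(v(t))\le E(v_0)$ for all $t$.

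Lemma~\ref{LEM:mass} holds with $\mathcal V$ in place of $\cX$, by the same proof. The last term of \eqref{mass} vanishes for $f=F(v)$. Taking $\vartheta=1$ and $\vartheta=W$, we get
\begin{align}
\|v(t)\|=\|v_0\|,\qquad\Big|\frac d{dt}\|Wv\|^2\Big|\le4\|Wv\|\,\|\nb v\|.
\label{Wv}
\end{align}
Together with \eqref{coer} and Gronwall's inequality, this gives $\|v\|_{L^\infty_T\cX}\le C(R,T)$, uniformly in $L$ and $n$.

On the plane, approximate $v_0$ in $\cX$ by $v_0^n\in H^1_0(B(0,n))$, and let $v^n$ be the solutions just constructed. For each test function $g$, the functions $t\mapsto(v^n(t),g)$ are uniformly Lipschitz on $[-T,T]$ for large $n$. Along a subsequence, $v^n(t)\rightharpoonup v(t)$ in $\cX$ for every $t$. By Rellich's theorem, $v$ is an energy solution. It conserves $\|\cdot\|$ by Lemma~\ref{LEM:mass}, so $v^n(t)\to v(t)$ strongly in $\cH$. Then \eqref{Pcont} gives $E(v(t))\le E(v_0)$ in this case too.

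Solving backward from time $t$ and using uniqueness, we see that $E$ is conserved. Hence $\|\nb v\|^2=E(v_0)-\cP(v)$ is continuous in time. So is $\|Wv\|^2$, since \eqref{Wv} follows from \eqref{mass} with $\vartheta=\min(W,k)$ and $k\to\infty$. As $v$ is weakly continuous in $\cX$, it is strongly continuous. The $L^q_TL^\infty$ bound follows from Proposition~\ref{PROP:Str}.
\end{proof}

\subsection{Large torus convergence of energy solutions}

\begin{proof}[Proof of Theorem~\ref{THM:conv}]
Let $L\ge L_0$. On $Q_{L/2}$ the coefficients and the weights of the two problems agree. Thus the norms and the energy of $J_Lf$ on $\T_L^2$ equal those of $\chi_Lf$ on $\R^2$. Since $v([-T,T])$ is compact in $\cX$,
\begin{align}
\|(1-\chi_L)v\|_{C_T\cX}\to0 .
\label{tail}
\end{align}
By Theorem~\ref{THM:GWP}, $v_L$ is bounded in $C_T\cX_L$. On $Q_L$ we write
\[
r_L:=v_L-J_Lv=\chi_L(v_L-v)+(1-\chi_L)v_L .
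\]
At time zero, both terms on the right tend to zero in $\cX_L$. Apply Lemma~\ref{LEM:stab} to the pair $(v_L,v)$ with $\vartheta=\chi_L$, and to the pair $(v_L,0)$ on $\T_L^2$ with $\vartheta=1-\Pi_L\chi_L$. Since $|\nb\chi_L|\les L^{-1}$, we get $\|r_L\|_{C_T\cH_L}\to0$.

We turn to the gradient. By conservation of energy, \eqref{Pcont}, and \eqref{tail}, uniformly for $|t|\le T$,
\begin{align*}
\|\nb v_L(t)\|^2_{\cH_L}&=\|\nb v_{0,L}\|_{\cH_L}^2+\cP_L(v_{0,L})-\cP_L(v_L(t))\\
&=\|\nb v_0\|_\cH^2+\cP(v_0)-\cP(v(t))+o(1)=\|\nb J_Lv(t)\|_{\cH_L}^2+o(1).
\end{align*}
For a smooth compactly supported vector field $\Phi$, we have $(\nb r_L,\rho^{-1}\Phi)=-\int r_L\nb\cdot\bar\Phi\to0$, uniformly in time. The fields $\rho^{-1}\Phi$ are dense in $\cH\times\cH$, and $\nb v([-T,T])$ is compact there. Using \eqref{tail} and the bound on $r_L$ in $\cX_L$, we obtain $(\nb r_L,\nb J_Lv)_{\cH_L}\to0$ uniformly in time. Expanding $\|\nb J_Lv+\nb r_L\|_{\cH_L}^2$ then gives $\|\nb r_L\|_{C_T\cH_L}\to0$.

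Finally, repeat the two applications of Lemma~\ref{LEM:stab} with the cutoffs multiplied by $W_L$. Their gradients are uniformly bounded, by Proposition~\ref{PROP:W}~(ii). The first gradient is supported in $B(0,L/8)$, where $\nb(v_L-v)=\nb r_L-\nb((1-\chi_L)v)$ tends to zero. The second is supported outside $B(0,L/16)$, where $\nb v_L=\nb r_L+\nb J_Lv$ tends to zero. Hence $\|W_Lr_L\|_{C_T\cH_L}\to0$.

The assertion about $\Pi_Lv_0$ follows from Lemma~\ref{LEM:data}, because $\|f\|_{\cX_L}\lea\|f\|_{H^1(\T_L^2)}$.
\end{proof}

\section{Rate of convergence}
\label{SEC:rate}

In this section we work on $\T_L^2$ with $L<\infty$, and we again drop the subscript when there is no ambiguity. We reach the plane only at the end, by comparing the periods $L$ and $2L$. We can afford losses of $L^\eps$ everywhere except in the exponent of Gronwall's inequality, which Theorem~\ref{THM:GWP} controls uniformly.

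By Proposition~\ref{PROP:W}, \eqref{prod}, and \eqref{loc}, we have $\|f\|\approx\|f\|_{L^2}$ and $\|f\|_\cX\approx\|f\|_{H^1}$. Likewise, for $c\in\R$, $|s|<1$, and $0<\kappa<1$,
\begin{align}
\|e^{cY}f\|_{H^s}\approx\|f\|_{H^s},\qquad\|Zf\|_{H^{-\kappa}}+\|f\nb Y\|_{H^{-\kappa}}\lea\|f\|_{H^\kappa}.
\label{mult}
\end{align}

\subsection{Time regularity and space regularity}

By Lemma~\ref{LEM:forms}, there is $1\le\Lambda\lea1$ such that
\begin{align}
\fa(f,f)+\Lambda\|f\|^2\ge\tfrac12\|\nb f\|^2+\|f\|^2 .
\label{pos}
\end{align}
Hence $A$ is self-adjoint on $\cH$ with form domain $H^1$. Put $A_\Lambda=A+\Lambda$.

\begin{lemma}
\label{LEM:equiv}
For $0\le s<2$, the domain of $A_\Lambda^{s/2}$ is $H^s$, and $\|A_\Lambda^{s/2}f\|\approx\|f\|_{H^s}$. In particular, for $t\in\R$,
\begin{align}
\|e^{itA}f\|_{H^s}\lea\|f\|_{H^s},\qquad\|e^{itA}f-f\|\lea|t|^{s/2}\|f\|_{H^s}.
\label{group}
\end{align}
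\end{lemma}

\begin{proof}
For $s\le1$, the equivalence follows from \eqref{pos} and interpolation. Let $1<s'<s<2$. By \eqref{mult},
\[
\|2\nb Y\cdot\nb f-Zf\|_{H^{s-2}}\lea\|f\|_{H^{s'}} .
\]
The operator $(\Lambda-\Delta)^{-1}$ has norm $O(\Lambda^{-(s-s')/2})$ from $H^{s-2}$ to $H^{s'}$. We may increase $\Lambda$ while keeping $\Lambda\lea1$, since this does not affect the claim. A Neumann series then shows that
\[
\Lambda-\Delta+2\nb Y\cdot\nb-Z:H^s\to H^{s-2}
\]
is an isomorphism, and that its norm and the norm of its inverse are $\lea1$.

A function $f\in H^1$ is in the domain of $A_\Lambda^{s/2}$ exactly when $g\mapsto\fa(f,g)+\Lambda(f,g)$ is bounded in the norm $\|A_\Lambda^{1-s/2}g\|\approx\|\rho g\|_{H^{2-s}}$. This means that the functional equals $\jb{h,\rho\bar g}$ for some $h\in H^{s-2}$, and then $\|h\|_{H^{s-2}}\approx\|A_\Lambda^{s/2}f\|$. By the identity in Remark~\ref{RMK:same} and the coercivity \eqref{pos}, this holds exactly when $f$ is the preimage of $h$ under the isomorphism above. This proves the equivalence. The bounds \eqref{group} follow from the spectral theorem.
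\end{proof}

We write $\tau_hw(t)=w(t+h)-w(t)$.

\begin{lemma}
\label{LEM:time}
Let $0<\beta<2$, and let $w$ solve \eqref{lin} on $[-T-1,T+1]$. Suppose that, for $|t|\le T$ and $0<h\le1$,
\[
\|w(t)\|\le\sd,\qquad\|\tau_hw(t)\|+\int_t^{t+h}\|f\|\,dt'\le\sd\,h^{\beta/2}.
\]
Then $\|w\|_{C_TH^s}\lea\sd$ for $0\le s<\beta$.
\end{lemma}

\begin{proof}
The average $w_h=h^{-1}\int_t^{t+h}w\,dt'$ satisfies $\|w(t)-w_h\|\le\sd\,h^{\beta/2}$. Integrating the equation gives $\|Aw_h\|\le\sd\,h^{\beta/2-1}$. By Lemma~\ref{LEM:equiv}, $\|w_h\|_{H^{2-\kappa}}\lea\sd\,h^{\beta/2-1}$ for small $\kappa>0$. Taking $h=N^{-2}$, we get $\|P_Nw(t)\|_{L^2}\lea\sd\,N^{\kappa-\beta}$. We sum in $N$. Continuity in time follows by interpolation with $C_T\cH$.
\end{proof}

\subsection{A priori bounds and dependence on the data}

Fix $1\le\sigma\le2$ and $R>0$. We call a datum on $\T_L^2$ \emph{admissible} if its norms in $\cX_L$ and in $H^\sigma(\T_L^2)$ are at most $R$. Constants may now depend on $R$ and $T$.

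\begin{proposition}
\label{PROP:Hs}
Let $v,\tilde v$ be solutions on $\T_L^2$ with admissible data, and let $\alpha=\min(1,p-1)$. Then, for every $T$,
\begin{align}
\|v\|_{C_TH^s}&\lea1&&\text{for }0\le s<\sigma,\label{Hs}\\
\|v-\tilde v\|_{C_TH^s}&\lea\|v(0)-\tilde v(0)\|_{H^\sigma}&&\text{for }0\le s<\alpha\sigma.\label{Lip}
\end{align}
\end{proposition}

\begin{proof}
Put $r=v-\tilde v$, $f=F(v)-F(\tilde v)$, and $\sd=\|r(0)\|_{H^\sigma}$. Let $0<\beta<\sigma$ and $0<h\le1$. By Lemma~\ref{LEM:stab}, and by Theorem~\ref{THM:GWP} with $q$ large,
\begin{align}
\|r(t)\|\lea\sd,\qquad\int_t^{t+h}\|f\|\,dt'\lea\sd\,h^{\beta/2}.
\label{r1}
\end{align}
Duhamel's formula and \eqref{group} then give
\begin{align}
\|\tau_hr(0)\|\lea\sd\,h^{\beta/2}.
\label{r2}
\end{align}

First take $\tilde v=0$. Since $v(\cdot+h)$ is also a solution, Lemma~\ref{LEM:stab} and \eqref{r2} yield
\begin{align}
\|\tau_hv\|_{C_T\cH}\les\|\tau_hv(0)\|\lea h^{\beta/2}.
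\label{r3}
\end{align}
Lemma~\ref{LEM:time} now gives \eqref{Hs}.

We prove \eqref{Lip} by a bootstrap. It holds for $s=0$ by \eqref{r1}. Suppose that it holds, for every $T$, for some $s\in[0,\alpha)$. Let $u=e^{-Y}v$ and $\tilde u=e^{-Y}\tilde v$, and let $\delta$ be given by Proposition~\ref{PROP:Str} with $q=p+2$. Let $m(t)$ be the sum of the $\cC^\delta$ norms of $u$ and $\tilde u$ at times $t$ and $t+h$. Then $\|m^{p-1}\|_{L^1_T}\les1$, with no loss in $L$.

Put $D_h=|\tau_hu|+|\tau_h\tilde u|$ and $\nu=\frac\delta{1+\delta}$. By \eqref{r3} and interpolation between $L^2$ and $\cC^\delta$,
\[
\|D_h\|_{L^2}\lea h^{\beta/2},\qquad\|D_h\|_{L^\infty}\les\|D_h\|_{L^2}^\nu\,m^{1-\nu}.
\]
The real differential of $\mathcal N(z)=|z|^{p-1}z$ satisfies
\[
|\mathcal N'(z)-\mathcal N'(z')|\les(|z|+|z'|)^{p-1-\alpha}|z-z'|^\alpha .
\]
Since $f=\lambda\int_0^1\mathcal N'(\tilde u+\theta(u-\tilde u))\,r\,d\theta$, it follows that
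\[
|\tau_hf|\les m^{p-1}|\tau_hr|+m^{p-1-\alpha}D_h^\alpha|r| .
\]
Put $\beta'=\beta(s+\nu(\alpha-s))\le\beta$. By H\"older's and Sobolev's inequalities and the hypothesis on $s$,
\[
\|D_h^\alpha r\|\lea\|D_h\|_{L^\infty}^{\alpha-s}\|D_h\|_{L^2}^s\|r\|_{L^{2/(1-s)}}\lea(1+m)^\alpha\,\sd\,h^{\beta'/2}.
\]
Apply \eqref{mass} with $\vartheta=1$ to $\tau_hr$. With \eqref{r2} and Gronwall's inequality, we get $\|\tau_hr\|_{C_T\cH}\lea\sd\,h^{\beta'/2}$. By Lemma~\ref{LEM:time}, \eqref{Lip} holds for all exponents below $\sigma(s+\nu(\alpha-s))$.

Let $s_*$ be the supremum of the exponents for which \eqref{Lip} holds for every $T$. If $s_*<\alpha$, we obtain $s_*\ge s_*+\nu(\alpha-s_*)$, which is absurd. So $s_*\ge\alpha$, and letting $s\uparrow\alpha$ gives $s_*\ge\alpha\sigma$.
\end{proof}

Interpolating between \eqref{Hs} and \eqref{Lip}, we obtain the following for admissible data and $0\le s<\sigma$:
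\begin{align}
\|v(0)-\tilde v(0)\|_{H^\sigma}\les L^{-\mu}\quad\Longrightarrow\quad\|v-\tilde v\|_{C_TH^s}\lea L^{-\mu_s}.
\label{Hol}
\end{align}
Here $\mu_s=\mu$ if $p\ge2$, and $\mu_s=\min\big(\mu,\frac{\mu(\sigma-s)}{(2-p)\sigma}\big)$ if $p<2$.

\subsection{Approximate finite speed of propagation}

\begin{lemma}
\label{LEM:speed}
Let $v$ and $\tilde v$ be solutions on $\T_L^2$ and $\T_{2L}^2$ with admissible data. Fix $0<c_1<c_2\le\frac13$.

\smallskip\noindent
\textup{(i)} If $v(0)=\tilde v(0)$ on $B(0,c_2L)$, then $\|v-\tilde v\|_{C_TL^2(B(0,c_1L))}\lea L^{-\sigma}$.

\smallskip\noindent
\textup{(ii)} If $v(0)=0$ on $Q_L\setminus B(0,c_1L)$, then $\|v\|_{C_TL^2(Q_L\setminus B(0,c_2L))}\lea L^{-\sigma}$.
\end{lemma}

\begin{proof}
Let $w=v-\tilde v$ on $\R^2$ in case (i), and let $w=v$ on $\T_L^2$ in case (ii). Fix $n\in\N$. Choose smooth cutoffs $\vartheta_0,\dots,\vartheta_n$ at scale $L$, with values in $[0,1]$, such that:
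\begin{itemize}
\item $\vartheta_0$ is supported in the region where $w(0)=0$ is assumed;
\item $\vartheta_j=1$ near the support of $\vartheta_{j+1}$;
\item $\vartheta_n=1$ on the region in the conclusion.
\end{itemize}
Take $\beta=1$ if $\sigma=1$, and $1<\beta<\sigma$ otherwise. By Theorem~\ref{THM:GWP} or \eqref{Hs}, $\|\vartheta_jw\|_{C_TH^\beta}\lea1$. Put $d_j=\|\vartheta_jw\|_{C_TL^2}$. Lemma~\ref{LEM:stab} and interpolation give
\[
d_{j+1}\lea L^{-1}\|\vartheta_jw\|_{C_TH^1}\lea L^{-1}d_j^{1-1/\beta}.
\]
Hence $d_j\lea L^{-a_j}$, where $a_0=0$ and $a_{j+1}=1+(1-1/\beta)a_j$. Since $a_j\to\beta$, the lemma follows by taking $n$ large and $\beta$ close to $\sigma$.
\end{proof}

\subsection{Large torus convergence with a rate}

\begin{proof}[Proof of Theorem~\ref{THM:rate}]
Let $L\ge L_0$. All the data below are admissible for some $R$ independent of $L$, by Proposition~\ref{PROP:W} and Lemma~\ref{LEM:data}. Let $v_L^\circ$ be the solution on $\T_L^2$ with datum $J_Lv_0$.

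\smallskip\noindent
(i) The data of $v_L^\circ$ and $v_{2L}^\circ$ agree on $B(0,L/16)$. Multiply by a fixed cutoff equal to one on $U$, and interpolate between Lemma~\ref{LEM:speed}~(i) and \eqref{Hs}. This gives
\[
\|v_L^\circ-v_{2L}^\circ\|_{C_TH^s(U)}\lea L^{-(\sigma-s)}.
\]
We sum this over the periods $2^jL$, $j\ge0$. The limit is $v$ by Theorem~\ref{THM:conv}.

\smallskip\noindent
(ii) Let $\tilde\chi\in C_c^\infty(B(0,\frac13))$ equal one on $B(0,\frac14)$, and put $\tilde\chi_L=\tilde\chi(\cdot/L)$. Define $V_L=\tilde\chi_Lv_L^\circ$ on $\R^2$. Let $\tilde v$ be the solution on $\T_{2L}^2$ with datum $\Pi_{2L}(\chi_Lv_0)$.

By Lemma~\ref{LEM:speed}, the $C_TL^2$ norm of $v_L^\circ-\tilde v$ on $B(0,L/4)$ is $\lea L^{-\sigma}$. So is the norm of each of the two solutions on the rest of its period cell. Interpolating with \eqref{Hs}, we get
\begin{align}
\|V_L-\tilde\chi_{2L}\tilde v\|_{C_TH^s(\R^2)}+\|v_L^\circ-\Pi_LV_L\|_{C_TH^s(\T_L^2)}\lea L^{-(\sigma-s)}.
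\label{A1}
\end{align}
By Lemma~\ref{LEM:data} and \eqref{Hol},
\begin{align}
\|\tilde v-v_{2L}^\circ\|_{C_TH^s(\T_{2L}^2)}+\|v_L-v_L^\circ\|_{C_TH^s(\T_L^2)}\lea L^{-\mu_s}.
\label{A2}
\end{align}
Put $\gamma=\min(\mu_s,\sigma-s)>0$. The first terms of \eqref{A1} and \eqref{A2} give $\|V_L-V_{2L}\|_{C_TH^s(\R^2)}\lea L^{-\gamma}$. Summing over the periods $2^jL$ and using Theorem~\ref{THM:conv}, we obtain
\[
\|V_L-v\|_{C_TH^s(\R^2)}\lea L^{-\gamma}.
\]
Since $\Pi_LV_L=V_L$ on $Q_L$, the second terms of \eqref{A1} and \eqref{A2} now give $\|v_L-v\|_{C_TH^s(Q_L)}\lea L^{-\gamma}$. Finally, $\gamma=\min(\mu,\sigma-s)$ if $\mu\ge(2-p)\sigma$, and $\gamma=\mu_s$ otherwise.
\end{proof}

\section{Optimality of the rate}
\label{SEC:sharp}

\subsection{Comparison with the free evolution}

We need to know that a fast wave packet crosses the torus before the noise scatters it. Let $A_L$ denote the operator $A$ on $\T_L^2$.

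\begin{proposition}
\label{PROP:free}
Almost surely, for all sufficiently large $L$, all $0\le t\le1$, and all $f\in H^{3/2}(\T_L^2)$,
\[
\big\|e^{-Y_L}e^{itA_L}f-e^{-it\Delta}(e^{-Y_L}f)\big\|_{L^2(\T_L^2)}\lea t^{1/2}\|f\|_{L^2}+L^{-3}\|f\|_{H^{3/2}} .
\]
\end{proposition}

\begin{proof}
Let $L\in[n,n+1]$. Let $a$ be given by Lemma~\ref{LEM:noise} for $\kappa=\frac14$, and put $\eta=n^{-8/a}$. A prime marks an object built from $\Xi_{L,\eta}$. By \eqref{moments} and the Borel--Cantelli lemma, almost surely,
\begin{align}
\sup_{|j|\le n}\|\Psi_j(\Xi_L-\Xi_{L,\eta})\|_{\cZ_{1/4}}\lea L^{-8}.
\label{close}
\end{align}
For the same reason, there is a fixed power $D=n^C$ such that, almost surely, for large $n$ and $L,\tilde L\in[n,n+1]$,
\begin{align}
\|\xi_{L,\eta}\|_{L^\infty}\le D,\qquad\|\xi_{L,\eta}-\xi_{\tilde L,\eta}\|_{L^\infty(Q_{n+1})}\le D|L-\tilde L|^a .
\label{poly}
\end{align}

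\smallskip\noindent
\emph{Step 1: smoothing the noise.}
Let $w=e^{itA_L}f$ and $w'=e^{itA'}f$. By \eqref{close}, the bounds \eqref{mult} hold for the mollified objects with $|s|\le\frac12$ and $\kappa=\frac12$. Conservation of mass and energy then gives $\|w'\|_{H^1}\lea\|f\|_{H^1}$. By \eqref{prod}, \eqref{close}, and \eqref{group},
\[
(A_L-A')w=2\nb(Y_L-Y')\cdot\nb w-(Z_L-Z')w
\]
has $H^{-1/2}$ norm $\lea L^{-8}\|f\|_{H^{3/2}}$. Since $A'$ is symmetric with respect to $\rho'dx$,
\[
\frac d{dt}\int|w-w'|^2\rho'\,dx\le2\big|\jb{(A_L-A')w,\rho'\,\overline{(w-w')}}\big|\lea L^{-8}\|f\|_{H^{3/2}}^2 .
\]
Thus $u'=e^{-Y'}w'$ satisfies $\|e^{-Y_L}w-u'\|_{L^2}\lea L^{-4}\|f\|_{H^{3/2}}$ for $0\le t\le1$. Moreover,
\[
i\dt u'=(\Delta+\xi'-c_\eta)u',\qquad\|u'\|_{H^{1/2}}\lea\|f\|_{H^1}.
\]

\smallskip\noindent
\emph{Step 2: reduction to a matrix.}
Let $\sP$ be the orthogonal projection onto the span of $e_k=L^{-1}e^{2\pi ik\cdot x/L}$ with $|k|\le n^9D^2$. Then $\|(1-\sP)u'\|_{L^2}\lea L^{-4}D^{-1}\|f\|_{H^1}$. Let $\sU$ solve
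\[
i\dt\sU=V(t)\sU,\qquad\sU(0)=1,\qquad V(t)=e^{it\Delta}\sP\xi'\sP e^{-it\Delta},
\]
on the range of $\sP$. Note that $\|V(t)\|\le D$. The equation for $\sP u'$ has the source term $\sP\xi'(1-\sP)u'$, so Duhamel's formula gives
\[
\big\|u'(t)-e^{ic_\eta t}e^{-it\Delta}\sU(t)\sP u'(0)\big\|_{L^2}\lea L^{-4}\|f\|_{H^1}.
\]
Since $c_\eta\les\log L$, it remains to prove that $\|\sU(t)-1\|\lea t^{1/2}$. By Lemma~\ref{LEM:dyadic}, it suffices to show that $X_I=\int_IV$ satisfies
\begin{align}
\|X_I\|\lea|I|^{1/2}\qquad\text{for all dyadic }I\subset[0,1].
\label{XI}
\end{align}

\smallskip\noindent
\emph{Step 3: proof of \eqref{XI}.}
The bound is trivial when $|I|\le D^{-2}$. In general, the entries of $X_I$ are
\[
(X_I)_{kk'}=g_{k-k'}\int_Ie^{4\pi^2it(|k'|^2-|k|^2)/L^2}dt,\qquad g_k=\frac1{L^2}\int_{Q_L}\xi'e^{-2\pi ik\cdot x/L}dx .
\]
For fixed $L$, the $g_k$ are jointly Gaussian and centered. They satisfy $\E|g_k|^2\le L^{-2}$, and $\E[g_k\overline{g_{k'}}]=0$ for $k\ne k'$. Hence $\E X_I^2$ is diagonal. By the divisor bound, each value of $|k'|^2$ in our range is taken $\lea1$ times. Therefore, with deterministic constants,
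\[
\|\E X_I^2\|\lea\frac1{L^2}\Big(|I|^2+\sum_{m\ge1}\min\big(|I|^2,L^4m^{-2}\big)\Big)\les|I| .
\]
The dimension is polynomial in $n$. For every $\eps>0$, Lemma~\ref{LEM:Tropp} gives
\[
\mathbb P\big(\|X_I\|>n^\eps|I|^{1/2}\big)\le n^C\exp(-c_\eps n^\eps).
\]

By \eqref{poly}, the matrix $X_I$ is $a$-H\"older in $L\in[n,n+1]$, with a constant polynomial in $n$. We can thus fix a grid in $[n,n+1]$ of polynomial cardinality, such that replacing $L$ by the nearest grid point changes $X_I$ by at most $D^{-1}$. Take a union bound over the grid and over dyadic $I$ with $|I|>D^{-2}$. The Borel--Cantelli lemma then proves \eqref{XI} for all large $L$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{THM:sharp}]
Denote the left side of \eqref{exact} by $\mathcal E(L)$. Theorem~\ref{THM:rate} gives $\mathcal E(L)\lea L^{-\gamma}$. Let $v_0$ be the center of $\mathcal B$, let $\mathbf e=(1,0)$, and fix a nonzero $g\in C_c^\infty(U)$. Below, $c>0$ is a small fixed constant and $L$ is large.

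\smallskip\noindent
\emph{Case 1: setting \textup{(b)} with $\gamma=\mu$.}
The datum $v_0+cL^{-\mu}g(\cdot-L\mathbf e)$ belongs to $\mathcal B$. The perturbation vanishes on $U$, while its periodization equals $cL^{-\mu}g$ there. Comparing the errors for the two data at time zero gives $\mathcal E(L)\gtrsim L^{-\mu}$.

\smallskip\noindent
\emph{Case 2: $\gamma=\sigma-s$.}
Fix $0<\eps<\frac12$. Choose $N\in\frac{2\pi}L\N$ with $N\sim L^{1+\eps}$, and put
\[
t=\frac L{2N}\sim L^{-\eps},\qquad g_N=e^{iNx_1}g,\qquad\tilde v_0=v_0+cN^{-\sigma}g_N\in\mathcal B .
\]
Let $L'=\lceil L\rceil L$ and $\ell\in\{L,L'\}$. Let $r_\ell=\tilde v_\ell-v_\ell$ be the difference of the $\ell$-periodic solutions associated with $\tilde v_0$ and $v_0$. In both settings, $r_\ell(0)=cN^{-\sigma}\Pi_\ell g_N$. By Duhamel's formula, Lemma~\ref{LEM:stab}, and Theorem~\ref{THM:GWP},
\[
\|r_\ell(t)-e^{itA_\ell}r_\ell(0)\|_{\cH_\ell}\les t^{1/2}\|r_\ell(0)\|_{\cH_\ell}=o(N^{-\sigma}).
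\]

Put $h=e^{-Y}g\in H^{1/2}(\R^2)$, so that $e^{-Y_\ell}\Pi_\ell g_N=e^{iNx_1}\Pi_\ell h$. Since $2Nt=L$, Galilean invariance gives
\[
e^{-it\Delta}\big(e^{iNx_1}\Pi_\ell h\big)(x)=e^{iN^2t}e^{iNx_1}\big(e^{-it\Delta}\Pi_\ell h\big)(x+L\mathbf e).
\]
We have $\|(e^{-it\Delta}-1)\Pi_\ell h\|_{L^2}\les t^{1/4}$. The error in Proposition~\ref{PROP:free} for $f=\Pi_\ell g_N$ tends to zero, because $L\le\ell\le2L^2$, $t\sim L^{-\eps}$, and $L^{-3}N^{3/2}\les L^{-3/4}$. Therefore, in $L^2(\T_\ell^2)$,
\[
e^{-Y_\ell}r_\ell(t)=cN^{-\sigma}\Big(e^{iN^2t}e^{iNx_1}(\Pi_\ell h)(\cdot+L\mathbf e)+o(1)\Big).
\]
On $U$, the function $(\Pi_\ell h)(\cdot+L\mathbf e)$ equals $h$ if $\ell=L$, and it vanishes if $\ell=L'$. Hence
\[
r_L(t)-r_{L'}(t)=cN^{-\sigma}\big(e^{iN^2t}g_N+o(1)\big)\qquad\text{in }L^2(U).
\]
Pair this with $g_N$, which is supported in $U$ and satisfies $\|g_N\|_{H^{-s}}\les N^{-s}$. We obtain
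\[
N^{-\gamma}\les\|r_L(t)-r_{L'}(t)\|_{H^s(U)}\le2\mathcal E(L)+2\mathcal E(L').
\]
Since $\mathcal E(L')\lea L^{-2\gamma}$, we have $\mathcal E(L')=o(N^{-\gamma})$. Thus $\mathcal E(L)\gtrsim L^{-(1+\eps)\gamma}$ for all large $L$. As $\eps$ is arbitrary, \eqref{exact} follows.

\smallskip
For the last assertion, consider for integers $n\ge20$ the set
\[
\big\{v_0\in\cY:\ \|v_L-v\|_{C_TH^s(U)}\le L^{-\gamma-1/n}\ \text{ for all }L\ge n\big\}.
\]
By Lemma~\ref{LEM:stab}, the map $v_0\mapsto v_L-v$ is continuous from $\cY$ to $C_TL^2(U)$. The $H^s(U)$ norm is lower semicontinuous on $L^2(U)$, so this set is closed. It has empty interior by \eqref{exact}. Outside the union of these sets, the upper limit in the theorem is at least $-\gamma$. By Theorem~\ref{THM:rate}, it equals $-\gamma$.
\end{proof}

\end{document}
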